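\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\prf}{\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wick}[1]{\,{:}#1{:}\,}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Maximal Analyticity Sector and Borel--Le Roy Summability\\ for $P(\Phi)_2$ Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rivasseau and Wang proved that the free energy of the $\phi^4_2$ model in a unit square is analytic and Borel summable in a cardioid of half-angle $\pi$. We treat every stable polynomial interaction of degree $2k\ge4$, in finite and infinite volume. At small coupling, the pressure and the connected Schwinger functions are analytic in every sector of half-angle less than $(k+1)\pi/2$, and are the Borel--Le Roy sums of their perturbative series. For $\phi^{2k}_2$ this angle is optimal. In particular the angle for $\phi^4_2$ is $3\pi/2$, and the Borel transform of its infinite volume pressure is holomorphic in a whole cut plane. The proof bends the integration contour of each Haar mode of the field beyond a threshold which grows with its scale.
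\end{abstract}

\section{Introduction}

Rotating the integration contour is the simplest way to continue a Bosonic integral in its coupling constant $\lambda$. For the $\phi^{2k}$ integral in zero dimension it reaches the sector $|\arg\lambda|<(k+1)\pi/2$ of the Riemann surface of the logarithm. Complex scaling plays the same role for anharmonic oscillators \cite{Sim70,GGS}. In field theory the rotation has been used formally \cite{Sus}, but it does not survive the ultraviolet limit. Turning one Gaussian mode by an angle $\theta$ multiplies the total variation of the measure by $(\cos2\theta)^{-1/2}$, and there are infinitely many modes.

The rigorous results in two dimensions rest on other ideas. Using the cluster expansion of \cite{GJS}, Dimock \cite{Dim} showed that $P(\phi)_2$ perturbation theory is asymptotic. Eckmann, Magnen and S\'en\'eor \cite{EMS} extended the analyticity domain and obtained Borel summability in infinite volume when $P$ has degree four. Billionnet and Renouard studied analytic continuation of quartic models in a finite two-dimensional volume \cite{BR1} and in dimension one \cite{BR2}. With the multiscale loop vertex expansion, Rivasseau and Wang \cite{RW} constructed the free energy of $\phi^4_2$ in a unit square in the cardioid $|\lambda|<\rho\cos^2(\frac12\arg\lambda)$. Rivasseau recently extended their construction to cumulants up to a finite order \cite{Riv26}. In zero dimension, loop vertex methods have given maximal analyticity domains \cite{FGPV} and have been developed for interactions of higher degree \cite{RW10,LR,Riv17}.

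In this paper we reach the full angle $(k+1)\pi/2$ for all $P(\phi)_2$ models, uniformly in the volume (Theorem \ref{main}). We deduce that they are Borel--Le Roy summable, that their Borel transforms have no singularity off the negative axis, and that for $P=\phi^{2k}$ the angle cannot be increased (Theorem \ref{borel}). To our knowledge summability is new for every degree $2k\ge6$, even in finite volume. For degree four the new points are the angle $3\pi/2$ and the cut plane in infinite volume. A cardioid controls the Borel transform only in a disc and a half-plane. The cut plane is the property assumed when the series is resummed numerically by conformal mapping \cite{LZ,SSV}.

The idea is to rotate only the \emph{tails} of the contours. We expand the field in localized modes, in the spirit of the phase cells of Battle and Federbush \cite{BF}. A mode of scale $j$ stays real as long as it is smaller than $1+j$. The cost in total variation is then summable over the scales. The unrotated part of the field is bounded by a power of the logarithm of the momentum cutoff, so it is no more harmful than a Wick counterterm, and Nelson's argument \cite{Nel66} applies on the complex contour.

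The other ingredients are adapted from classical ones: hypercontractivity \cite{Nel73} and checkerboard estimates \cite{GRS}, local factorials and the linear lower bound \cite{GJS,DG}, the forest formula \cite{BK,AR}, and the Mayer expansion \cite{KP,FV}. We do not address strong coupling in infinite volume, nor continuation of the Borel transform through its cut.

\section{The Model and its Bent Contours}

Fix a mass $m>0$ and a real polynomial $P$ of degree $2k\ge4$. Its leading coefficient is positive, and we absorb it in $\lambda$ so that it equals $1$. Let $d\mu_C$ be the Gaussian measure with covariance $C=(-\nabla^2+m^2)^{-1}$ on $\R^2$. The letter $\Delta$ denotes a unit square of the integer lattice, and $d(\Delta,\Delta')$ is the distance between centers. A finite set $X$ of squares is identified with its union. It has $|X|$ elements, and $\diam X$ is its diameter for $d$.

For a finite non-empty set $\Lambda$ of squares, put
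\begin{equation}\label{model}
V=\int_\Lambda\wick{P(\phi(x))}d^2x,\qquad
Z_\Lambda(\lambda,J)=\int d\mu_C(\phi)\;e^{\phi(J)-\frac12\langle J,CJ\rangle-\lambda V},
\end{equation}
with Wick ordering relative to $C$. The bracket is bilinear, and the source $J$ is a complex $L^2$ function. We measure it with the norm
\[
\|J\|_*=\sum_\Delta\|1_\Delta C^{1/2}J\|_{L^2},
\]
which is finite on Schwartz functions. By Nelson's theorem \cite{Nel66,Sim74}, $e^{-\lambda V}$ is integrable for all $\lambda>0$, so \eqref{model} is well defined there. The pressure and the generating function of connected functions are
\begin{equation}\label{pW}
p_\Lambda(\lambda)=\frac{\log Z_\Lambda(\lambda,0)}{|\Lambda|},\qquad
W_\Lambda(\lambda,J)=\log\frac{Z_\Lambda(\lambda,J)}{Z_\Lambda(\lambda,0)},
\end{equation}
where the logarithms vanish as $\lambda\to0^+$. The connected Schwinger functions, with the free propagator subtracted when $r=2$, are
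\[
S_\Lambda(\lambda;J_1,\dots,J_r)=\partial_{\tau_1}\cdots\partial_{\tau_r}W_\Lambda\Bigl(\lambda,\sum_i\tau_iJ_i\Bigr)\Big|_{\tau=0}.
\]
The free energy of \cite{RW} is $p_\Lambda(\lambda/2)$ for $P=\phi^4$ and $|\Lambda|=1$. Our domains are the sectors
\[
\Sigma(\Theta,\rho)=\{0<|\lambda|<\rho,\ |\arg\lambda|<\Theta\}
\]
of the Riemann surface of the logarithm. Constants written $O(1)$ may depend on $P$, $m$ and $\Theta$, but never on volumes, cutoffs or interpolation parameters. We set $a=m/8$ and $\delta=1/(4k)$.

\subsection{Slices and Haar Representation}

Write $\phi=C^{1/2}\xi$, where $\xi$ is white noise. The operator $C^{1/2}$ is the convolution with
\[
D(x)=\frac{e^{-m|x|}}{2\pi|x|}.
\]
Let $(h_\alpha)$ be the orthonormal Haar basis of $L^2(\R^2)$. For each $j\ge0$, a dyadic square of side $2^{-j}$ carries three basis functions, with values $\pm2^j$ and mean zero. For $j=0$ it also carries its indicator function. We call $j_\alpha$ the scale of $h_\alpha$, $x_\alpha$ the center of its support, and $\Delta_\alpha$ the unit square containing it. Then
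\[
\phi=\sum_\alpha\xi_\alpha\psi_\alpha,\qquad\psi_\alpha=D*h_\alpha,
\]
with independent standard Gaussian variables $\xi_\alpha$. Their law is denoted $d\gamma$.

A \emph{cell} $b=(\Delta',j)$ is the set of indices with $\Delta_\alpha=\Delta'$ and $j_\alpha=j$. Its field is $\phi_b=\sum_{\alpha\in b}\xi_\alpha\psi_\alpha$, with covariance $C_b(x,y)=\sum_{\alpha\in b}\psi_\alpha(x)\psi_\alpha(y)$.

\begin{lemma}\label{modes}
For $b=(\Delta',j)$ and any square $\Delta$,
\begin{align}
\sup_{x\in\Delta}\sum_{\alpha\in b}|\psi_\alpha(x)|&\le O(1)(1+j)\,e^{-4ad(\Delta,\Delta')},\label{l1}\\
\|C_b\|_{L^{2k}(\Delta\times\Delta)}&\le O(1)\,2^{-2\delta j}e^{-8ad(\Delta,\Delta')}.\label{cb}
\end{align}
\end{lemma}
\prf Put $r=|x-x_\alpha|$. We first check that
\begin{equation}\label{psi}
|\psi_\alpha(x)|\le O(1)(1+2^jr)^{-2}e^{-4ar}.
\end{equation}
For $r\le2^{1-j}$ this holds because the integral of $D$ over any square of side $2^{-j}$ is at most $O(1)2^{-j}$. For larger $r$ and $h_\alpha$ of mean zero, subtract $D(x-x_\alpha)$ inside the convolution. Then use $\|h_\alpha\|_{L^1}=2^{-j}$ and $|\nabla D(y)|\le O(1)|y|^{-2}e^{-m|y|/2}$, noting that $x$ is at distance at least $\max(r/2,r-1)$ from the support. For an indicator function the decay of $D$ suffices.

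The centers $x_\alpha$, $\alpha\in b$, form a grid of $2^j\times2^j$ points with spacing $2^{-j}$. Summing \eqref{psi} over this grid gives \eqref{l1}. Integrating it gives $\int_\Delta|\psi_\alpha|\le O(1)(1+j)4^{-j}e^{-4ad}$, with $d=d(\Delta,\Delta')$. Hence, on $\Delta\times\Delta$,
\[
\|C_b\|_{L^\infty}\le O(1)(1+j)e^{-8ad},\qquad\|C_b\|_{L^1}\le O(1)(1+j)^24^{-j}e^{-8ad}.
\]
So the $L^{2k}$ norm is at most $O(1)(1+j)^22^{-j/k}e^{-8ad}$, which implies \eqref{cb}.\qed

Our cutoffs are a maximal scale $N$ and a finite set of squares $\Omega\supset\Lambda$. Let
\[
I(X)=\{\alpha:\Delta_\alpha\in X,\ j_\alpha\le N\}.
\]
We define $Z^{\Omega,N}_\Lambda$ by keeping in \eqref{model} only the modes of $I(\Omega)$, and by replacing $C$ with their covariance. The cutoff interaction is the conditional expectation of $V$ given these modes, so it converges to $V$ in $L^2$. By Jensen's inequality its negative exponential moments are bounded by those of $V$. The source factors converge in every $L^p$ with $p<\infty$. By uniform integrability,
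\begin{equation}\label{conv}
Z^{\Omega,N}_\Lambda(\lambda,J)\longrightarrow Z_\Lambda(\lambda,J)\qquad\text{for }\lambda>0,\text{ as }\Omega\uparrow\R^2,\ N\uparrow\infty.
\end{equation}
Until the cutoffs are removed, all integrals are finite dimensional.

\subsection{Interpolated Vertices}

Let $X$ be a finite set of squares. To each unordered pair of distinct squares of $X$ attach a parameter $s_{\Delta\Delta'}\in[0,1]$, and put $s_{\Delta\Delta}=1$. For $\Delta\in X$, $0\le M\le N$ and $z\in\C^{I(X)}$, define
\[
\phi^M_\Delta(x)=\sum_{\alpha\in I(X),\,j_\alpha\le M}s_{\Delta\Delta_\alpha}\psi_\alpha(x)z_\alpha,\qquad
T^M_\Delta(x)=\sum_{\alpha\in I(X),\,j_\alpha\le M}s_{\Delta\Delta_\alpha}^2\psi_\alpha(x)^2.
\]
For $\Delta\in\Lambda$ we set
\[
V^M_\Delta(z)=\int_\Delta\wick{P(\phi^M_\Delta(x))}d^2x,\qquad
\wick{\phi^l}=\sum_{0\le i\le l/2}\frac{l!\,(-T/2)^i}{i!\,(l-2i)!}\,\phi^{l-2i},
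\]
with tadpole $T=T^M_\Delta(x)$. For $\Delta\notin\Lambda$ we set $V^M_\Delta=0$. These are polynomials in $z$ of degree at most $2k$. Finally let
\[
V_\Delta=V^N_\Delta,\qquad V_X=\sum_{\Delta\in X}V_\Delta,\qquad E_X(z)=\prod_{\alpha\in I(X)}e^{g_\alpha z_\alpha-g_\alpha^2/2}.
\]
The source $J$ corresponds to $g_\alpha=\langle h_\alpha,C^{1/2}J\rangle$. The vector $g_\Delta=(g_\alpha)_{\alpha\in I(\{\Delta\})}$ then has $\ell^2$ norm $\|g_\Delta\|\le\|1_\Delta C^{1/2}J\|_{L^2}$. We treat the $g_\alpha$ as free complex variables.

For a polynomial $Q$ and $\lambda>0$ define the unnormalized expectation
\begin{equation}\label{bracket}
\langle Q\rangle_X(\lambda)=\int_{\R^{I(X)}}Q\,E_X\,e^{-\lambda V_X}\,d\gamma .
\end{equation}
In particular $Z^{\Omega,N}_\Lambda=\langle1\rangle_\Omega$ at $s\equiv1$.

\subsection{Bending the Contours}

To the mode $\alpha$ we assign the threshold $R_\alpha=1+j_\alpha$. We split its real variable as
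\[
\xi_\alpha=\xi_\alpha^<+\xi_\alpha^>,\qquad\xi_\alpha^<=\max\bigl(-R_\alpha,\min(\xi_\alpha,R_\alpha)\bigr).
\]
For $|\theta|<\pi/4$, the \emph{bent contour} and its complex measure are
\begin{equation}\label{contour}
z_\alpha=\xi_\alpha^<+e^{-i\theta}\xi_\alpha^>,\qquad
d\nu_\alpha=\frac{e^{-z_\alpha^2/2}}{\sqrt{2\pi}}\,dz_\alpha,\qquad
d\nu_X=\prod_{\alpha\in I(X)}d\nu_\alpha .
\end{equation}
On the tails, $\pm z_\alpha=R_\alpha+e^{-i\theta}|\xi_\alpha^>|$ has argument between $0$ and $-\theta$. Therefore
\begin{equation}\label{geom}
\re z_\alpha^2\ge|z_\alpha|^2\cos2\theta,\qquad|z_\alpha|^2\ge R_\alpha^2+|\xi_\alpha^>|^2\qquad\text{for }|\xi_\alpha|>R_\alpha .
\end{equation}
The next lemma is the reason for using localized modes.

\begin{lemma}\label{stab}
Suppose $\cos(\arg\lambda-2k\theta)\ge c>0$. Everywhere on the bent contour,
\[
\re\bigl(\lambda V^M_\Delta\bigr)\ge-K|\lambda|(1+M)^{6k},
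\]
where $K$ depends only on $P$, $m$ and $c$.
\end{lemma}
\prf Fix $x\in\Delta\in\Lambda$ and put $L=(1+M)^3$. Since $s$ and $\psi_\alpha$ are real, $\phi^M_\Delta(x)=\phi^<+e^{-i\theta}\phi^>$ with $\phi^<$ and $\phi^>$ real. By \eqref{l1} and \eqref{psi},
\begin{equation}\label{small}
|\phi^<|\le\sum_{j_\alpha\le M}R_\alpha|\psi_\alpha(x)|\le O(1)L,\qquad T^M_\Delta(x)\le O(1)L^2 .
\end{equation}
Expanding the Wick polynomial, we get
\[
\bigl|\wick{P(\phi^M_\Delta(x))}-e^{-2ik\theta}(\phi^>)^{2k}\bigr|\le O(1)\,L\,(L+|\phi^>|)^{2k-1}.
\]
With $y=|\phi^>|/L$, the real part of $\lambda\wick{P(\phi^M_\Delta(x))}$ is thus at least
\[
|\lambda|L^{2k}\bigl[cy^{2k}-O(1)(1+y)^{2k-1}\bigr].
\]
The expression in brackets is bounded below for $y\ge0$. Integrate over $x$.\qed

\begin{lemma}\label{cont}
The function $\langle Q\rangle_X$ extends holomorphically in $(\lambda,g)$ to $|\arg\lambda|<(k+1)\pi/2$, $g\in\C^{I(X)}$. For any $\theta$ with $|\theta|<\pi/4$ and $|\arg\lambda-2k\theta|<\pi/2$,
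\begin{equation}\label{rep}
\langle Q\rangle_X(\lambda)=\int Q\,E_X\,e^{-\lambda V_X}\,d\nu_X .
\end{equation}
\end{lemma}
\prf Write the right side as $\int F(z)\prod_\beta z_\beta'\,d\xi$, where $F$ is entire and $z'_\beta=dz_\beta/d\xi_\beta$. By \eqref{geom} and Lemma \ref{stab} with $M=N$, both $F$ and its gradient have Gaussian decay on the contour. This decay is locally uniform in the allowed $(\lambda,g,\theta)$. So the integral is holomorphic in $(\lambda,g)$, and it can be differentiated in $\theta$ under the integral sign. Almost everywhere,
\[
\partial_\theta\Bigl[F(z)\prod_\beta z'_\beta\Bigr]
=\sum_\alpha\frac{\partial}{\partial\xi_\alpha}\Bigl[F(z)\,(\partial_\theta z_\alpha)\prod_{\beta\ne\alpha}z'_\beta\Bigr].
\]
Since $\partial_\theta z_\alpha=-ie^{-i\theta}\xi^>_\alpha$, the bracket of index $\alpha$ is locally Lipschitz in $\xi_\alpha$ and vanishes at infinity. Each term therefore integrates to zero.

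For a given $\lambda$ the allowed $\theta$ form an interval, so the integral does not depend on $\theta$. This interval is non-empty exactly when $|\arg\lambda|<k\pi/2+\pi/2$. For $\lambda>0$ it contains $\theta=0$, where we recover \eqref{bracket}.\qed

\section{The Cluster Expansion}

We perform the expansion for $\lambda>0$ and continue its terms with Lemma \ref{cont}. For a smooth function $F$ of the pair parameters of $\Omega$, the forest formula \cite{BK,AR} states that
\[
F(1)=\sum_\cF\int dw_\cF\,\Bigl(\prod_{\ell\in\cF}\frac{\partial}{\partial s_\ell}F\Bigr)\bigl(s^\cF(w)\bigr).
\]
Here $\cF$ runs over the forests on $\Omega$, and each edge $\ell$ has a variable $w_\ell$ integrated over $[0,1]$. The number $s^\cF_{\Delta\Delta'}(w)$ is the smallest $w_\ell$ on the path of $\cF$ from $\Delta$ to $\Delta'$, or zero when there is no such path.

Take $F=\langle1\rangle_\Omega$. At $s=s^\cF(w)$, the vertex $V_\Delta$ and its derivatives along edges of $\cF$ involve only the modes of the connected component of $\Delta$. The integral therefore factorizes over the components. Writing the weight of an isolated square as $1+\zeta(\{\Delta\})$, we obtain a polymer gas:
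\begin{equation}\label{gas}
Z^{\Omega,N}_\Lambda=\sum_{n\ge0}\frac1{n!}\sum_{\substack{X_1,\dots,X_n\subset\Omega\\ \text{non-empty, disjoint}}}\ \prod_{i=1}^n\zeta(X_i).
\end{equation}
Since $\int E_X\,d\gamma=1$, the activities are
\begin{align}
\zeta(\{\Delta\})&=-\lambda\int_0^1\langle V_\Delta\rangle_{\{\Delta\}}(\tau\lambda)\,d\tau,\label{act1}\\
\zeta(X)&=\sum_\cT\int dw_\cT\sum_{o}\sum_{(\pi_\Delta)}(-\lambda)^{v}
\Bigl\langle\prod_{\Delta\in X}\prod_{\beta\in\pi_\Delta}\partial_\beta V_\Delta\Bigr\rangle_X\Big|_{s=s^\cT(w)}\qquad(|X|\ge2),\label{act2}
\end{align}
with the following notation.
\begin{itemize}
\item $\cT$ runs over the trees with vertex set $X$.
\item The parameter $s_{\Delta\Delta'}$ occurs only in $V_\Delta$ and $V_{\Delta'}$. The map $o$ assigns each edge of $\cT$ to the end on which its derivative acts. We call $\cN_\Delta$ the set of opposite ends of the edges assigned to $\Delta$.
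\item $\pi_\Delta$ is a partition of $\cN_\Delta$. For a block $\beta$, we put $\partial_\beta V_\Delta=\bigl(\prod_{\Delta'\in\beta}\partial/\partial s_{\Delta\Delta'}\bigr)V_\Delta$.
\item $v=\sum_\Delta|\pi_\Delta|$ is the total number of blocks.
\end{itemize}
As $V_\Delta$ has degree at most $2k$ in $s$, every non-zero term of \eqref{act2} satisfies
\begin{equation}\label{vcount}
\frac{|X|}{4k}\le\frac{|X|-1}{2k}\le v\le|X|-1 .
\end{equation}

Let $U(X_1,\dots,X_n)$ be the sum of $(-1)^{\#\text{edges}}$ over the connected graphs on $\{1,\dots,n\}$ all of whose edges $ij$ satisfy $X_i\cap X_j\neq\emptyset$. The Mayer series of \eqref{gas} is
\begin{equation}\label{mayer}
\log Z^{\Omega,N}_\Lambda=\sum_{Y\subset\Omega}\Phi(Y),\qquad
\Phi(Y)=\sum_{n\ge1}\frac1{n!}\sum_{X_1\cup\dots\cup X_n=Y}U(X_1,\dots,X_n)\prod_{i=1}^n\zeta(X_i).
\end{equation}
Each activity is holomorphic for $|\arg\lambda|<(k+1)\pi/2$. We can now state our results.

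\begin{theorem}\label{main}
Let $0<\Theta<(k+1)\pi/2$. There is $\rho>0$, depending only on $P$, $m$ and $\Theta$, such that the following holds for all $\Lambda$ and all $J$ with $\|J\|_*\le1$.
\begin{enumerate}
\item The series \eqref{mayer} converges absolutely in $\Sigma(\Theta,\rho)$, for all values of the cutoffs. The functions $p_\Lambda$ and $W_\Lambda$ of the theory without cutoffs extend holomorphically to $\Sigma(\Theta,\rho)$, where for all $n\ge0$
\begin{equation}\label{gevrey}
|\partial_\lambda^np_\Lambda|\le\rho^{-n}n!^k,\qquad|\partial^n_\lambda W_\Lambda|\le2\rho^{-n}n!^k .
\end{equation}
\item For all $r\ge1$ and all $J_i$ of finite norm, $S_\Lambda$ is holomorphic in the same sector, and
\[
|\partial_\lambda^nS_\Lambda(\lambda;J_1,\dots,J_r)|\le2r^r\rho^{-n}n!^k\prod_i\|J_i\|_* .
\]
\item As $\Lambda=[-L,L]^2\uparrow\R^2$, these functions converge uniformly in $\Sigma(\Theta,\rho)$. Their limits $p$, $W$, $S$ are holomorphic and obey the same bounds.
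\end{enumerate}
\end{theorem}

\begin{theorem}\label{borel}
Let $f$ be any of the functions of Theorem \ref{main}, in finite or infinite volume, and let $\sum a_n\lambda^n$ be its perturbative series. Put $q=k-1$.
\begin{enumerate}
\item The series $B(t)=\sum_na_nt^n/(qn)!$ has a radius of convergence $A\in(0,\infty]$, and extends holomorphically to $\C\setminus(-\infty,-A]$. For every $\chi<\pi$ there is $K$ such that $|B(t)|\le Ke^{K|t|^{1/q}}$ for $|\arg t|\le\chi$. For $|\arg\lambda|\le\chi$ and $|\lambda|$ small enough,
\begin{equation}\label{laplace}
f(\lambda)=\int_0^\infty e^{-u}B(\lambda u^q)\,du .
\end{equation}
\item Let $P=\phi^{2k}$ and let $f$ be $p_\Lambda$ or $p$. Then $A$ is finite and $-A$ is a singular point of $B$. Moreover $f$ has no bounded holomorphic extension to any sector $\Sigma(\Theta,\rho)$ with $\Theta>(k+1)\pi/2$ and $\rho>0$.
\end{enumerate}
\end{theorem}

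For $P=\phi^4$, $|\Lambda|=1$ and $\Theta=\pi$, the sector already contains a cardioid, so we recover the analyticity and summability statements of \cite{RW}. For the $\phi^4_2$ pressure, the radius $A$ was computed by Breen \cite{Breen} through a semiclassical analysis. By Theorem \ref{borel}, the expansion of $B$ in the conformal variable $(\sqrt{1+t/A}-1)/(\sqrt{1+t/A}+1)$ converges in the entire unit disc.

\section{The Bounds}

Fix $\Theta<(k+1)\pi/2$. We assume $\lambda\in\Sigma(\Theta,1)$ and $\|g_\Delta\|\le1$ for all $\Delta$, and we choose
\[
\theta=\frac{\arg\lambda}{2k+2},\qquad c=\cos\frac{\Theta}{k+1}>0 .
\]
Then $\arg\lambda-2k\theta=2\theta$ and $\cos2\theta\ge c$, so Lemmas \ref{stab} and \ref{cont} apply. We estimate \eqref{rep} with the total variation measure $d|\nu_X|$. On $[-R_\alpha,R_\alpha]$, $d|\nu_\alpha|$ is the Gaussian measure. On the tails, \eqref{geom} gives
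\begin{equation}\label{tail}
\int_{|\xi_\alpha|>R_\alpha}e^{c|z_\alpha|^2/4}\,d|\nu_\alpha|\le O(1)\epsilon_\alpha,\qquad\epsilon_\alpha=e^{-cR_\alpha^2/4}.
\end{equation}
The thresholds grow fast enough to beat the number of modes:
\begin{equation}\label{sumeps}
\sum_{\alpha\in I(X)}\epsilon_\alpha\le|X|\sum_{j\ge0}4^{j+1}e^{-c(1+j)^2/4}\le O(1)|X| .
\end{equation}

\subsection{Polynomial Integrals}

Wick polynomials are not orthogonal for $d|\nu_X|$. We get around this by comparing directly with the Gaussian norm, denoted $\|\cdot\|_2$. Let $H_n$ be the orthonormal Hermite polynomials of $d\gamma$. For a family $r=(r_\alpha)$ of positive numbers, let $\Gamma(r)$ be the linear map on polynomials which multiplies $\prod_\alpha H_{n_\alpha}(z_\alpha)$ by $\prod_\alpha r_\alpha^{n_\alpha}$.

\begin{lemma}\label{hyper}
Let $G_1,\dots,G_n$ be complex polynomials in the variables of $I(X)$. Let $r_1,\dots,r_n$ be families such that $\sum_ir_{i\alpha}^2\le c/8$ for every $\alpha$. Then, uniformly in $n$,
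\[
\int\prod_i|\Gamma(r_i)G_i|^2\,d|\nu_X|\le\prod_{\alpha\in I(X)}\bigl(1+O(1)\epsilon_\alpha\bigr)\prod_i\|G_i\|_2^2 .
\]
\end{lemma}
\prf Consider first a single variable. Nelson's inequality \cite{Nel73} states that $\|\Gamma(r)G\|_{L^p(\gamma)}\le\|G\|_2$ for $2\le p\le1+r^{-2}$. Take $p_i=r_i^{-2}$, so that $\sum_i2/p_i\le1$. By H\"older's inequality, the real segment of the contour contributes at most $\prod_i\|G_i\|_2^2$.

On the tails we use Mehler's formula. For $z\in\C$ and $0<\tau\le1/2$,
\[
\sum_l\tau^l|H_l(z)|^2=\frac1{\sqrt{1-\tau^2}}\exp\frac{\tau|z|^2-\tau^2\re z^2}{1-\tau^2}\le e^{\tau(1+2|z|^2)}.
\]
By the Cauchy--Schwarz inequality, $|\Gamma(r_i)G_i(z)|^2\le\|G_i\|_2^2\,e^{r_i^2(1+2|z|^2)}$. The product over $i$ is at most $2e^{c|z|^2/4}\prod_i\|G_i\|_2^2$. With \eqref{tail}, this proves the case of one variable.

We continue by induction on the number of variables. Write $z=(z_\alpha,\hat z)$, and let $\hat\Gamma_i$ be the factor of $\Gamma(r_i)$ acting on $\hat z$. At fixed $\hat z$, the one-variable case bounds the integral over $z_\alpha$ by
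\[
\bigl(1+O(1)\epsilon_\alpha\bigr)\int_{\R^n}\prod_i\bigl|\hat\Gamma_iG_i(y_i,\hat z)\bigr|^2\,\prod_id\gamma(y_i).
\]
Now fix the replicas $y_i$, apply the induction hypothesis to the polynomials $G_i(y_i,\cdot)$, and integrate over the $y_i$.\qed

To express that a polynomial $F$ is localized near $\Delta$, we use the norm
\[
\|F\|_\Delta=\|\Gamma(\omega_\Delta)F\|_2,\qquad\omega_{\Delta,\alpha}=e^{ad(\Delta,\Delta_\alpha)} .
\]

\begin{lemma}[Local Factorials]\label{local}
Let $F_1,\dots,F_n$ be polynomials of degree at most $2k$ in the variables of $I(X)$. Let $\Delta_1,\dots,\Delta_n\in X$, and let $n_\Delta$ be the number of $i$ with $\Delta_i=\Delta$. Then
\[
\Bigl\|\prod_iF_i\Bigr\|_{L^2(|\nu_X|)}\le O(1)^{|X|+n}\prod_\Delta n_\Delta!^k\prod_i\|F_i\|_{\Delta_i}.
\]
\end{lemma}
\prf Let $K=(8/c)\sum_{\Delta'}e^{-2ad(\Delta,\Delta')}$, the sum running over the whole lattice. Put
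\[
r_{i\alpha}=(Kn_{\Delta_i})^{-1/2}e^{-ad(\Delta_i,\Delta_\alpha)},\qquad G_i=\Gamma(r_i^{-1})F_i .
\]
Then $\sum_ir_{i\alpha}^2\le c/8$. Since $F_i$ has degree at most $2k$, we have $\|G_i\|_2\le(Kn_{\Delta_i})^k\|F_i\|_{\Delta_i}$. Apply Lemma \ref{hyper}, then \eqref{sumeps} and $n_\Delta^{n_\Delta}\le e^{n_\Delta}n_\Delta!$.\qed

\begin{lemma}\label{vertex}
For $1\le M\le N$ and any set $\beta\subset X\setminus\{\Delta\}$, possibly empty,
\[
\|V_\Delta-V^{M-1}_\Delta\|_\Delta\le O(1)2^{-\delta M},\qquad
\|\partial_\beta V_\Delta\|_\Delta\le O(1)\prod_{\Delta'\in\beta}e^{-3ad(\Delta,\Delta')}.
\]
\end{lemma}
\prf We may assume $\Delta\in\Lambda$. Write $P(\phi)=\sum_lP_l\phi^l$. Wick products are multilinear, so as an identity between polynomials
\[
V_\Delta=\sum_{l=0}^{2k}P_l\sum_{b_1,\dots,b_l}\Bigl(\prod_{i=1}^ls_{\Delta\Delta_i}\Bigr)F_{b_1\dots b_l},\qquad
F_{b_1\dots b_l}=\int_\Delta\wick{\phi_{b_1}(x)\cdots\phi_{b_l}(x)}d^2x,
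\]
where $b_i=(\Delta_i,j_i)$ runs over the cells contained in $I(X)$. Different cells are independent. Wick's theorem and H\"older's inequality therefore give
\[
\|F_{b_1\dots b_l}\|_2^2\le l!\int_{\Delta\times\Delta}\prod_i|C_{b_i}|\le l!\prod_i\|C_{b_i}\|_{L^{2k}(\Delta\times\Delta)}.
\]
The operator $\Gamma(\omega_\Delta)$ multiplies $F_{b_1\dots b_l}$ by $\prod_ie^{ad(\Delta,\Delta_i)}$. Hence, by \eqref{cb},
\[
\|F_{b_1\dots b_l}\|_\Delta\le O(1)\prod_i2^{-\delta j_i}e^{-3ad(\Delta,\Delta_i)},
\]
which is summable over all cells. The difference $V_\Delta-V_\Delta^{M-1}$ keeps only the terms with some $j_i\ge M$. The derivative $\partial_\beta$ keeps only the terms in which every square of $\beta$ occurs among the $\Delta_i$, and the differentiated monomial in $s$ is at most $(2k)!$. Both bounds follow.\qed

\subsection{Non-Perturbative Bound: Nelson's Argument on the Bent Contour}

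\begin{lemma}\label{nelson}
We have
\[
\int|e^{-\lambda V_X}|^4\,d|\nu_X|\le O(1)^{|X|},\qquad\int|E_X|^4\,d|\nu_X|\le O(1)^{|X|}.
\]
\end{lemma}
\prf Fix a point of the contour and a square $\Delta\in X\cap\Lambda$. Let $M$ be the smallest integer in $[0,N]$ such that $|V_\Delta-V_\Delta^M|\le1$; it exists since $V_\Delta^N=V_\Delta$. Lemma \ref{stab} gives $|e^{-\lambda V_\Delta}|^4\le e^{O(1)(1+M)^{6k}}$. If $M\ge1$ we also know that $|V_\Delta-V^{M-1}_\Delta|>1$. With $n_M=M^{6k}$, it follows that at every point
\[
|e^{-\lambda V_\Delta}|^4\le O(1)\Bigl(1+\sum_{M=1}^NO(1)^{n_M}\,|V_\Delta-V_\Delta^{M-1}|^{2n_M}\Bigr).
\]
Multiply over $\Delta\in X\cap\Lambda$ and expand. Each term is a constant times the squared modulus of a product of polynomials, with either no factor or $n_M$ factors in a given square. Apply Lemmas \ref{local} and \ref{vertex} to each term. The resulting bound factorizes over the squares, so
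\[
\int|e^{-\lambda V_X}|^4\,d|\nu_X|\le O(1)^{|X|}\Bigl(1+\sum_{M\ge1}\bigl[O(1)\,n_M^k\,2^{-\delta M}\bigr]^{2n_M}\Bigr)^{|X\cap\Lambda|}.
\]
The series converges because $n_M$ grows only polynomially.

For the source we have $|g_\alpha|\le1$ and $e^{4|z|}\le O(1)e^{c|z|^2/4}$. By \eqref{tail},
\[
\int\bigl|e^{g_\alpha z_\alpha-g_\alpha^2/2}\bigr|^4d|\nu_\alpha|\le e^{2|g_\alpha|^2}\bigl(e^{8|g_\alpha|^2}+O(1)\epsilon_\alpha\bigr)\le e^{10|g_\alpha|^2+O(1)\epsilon_\alpha}.
\]
Multiply over $\alpha$, and use \eqref{sumeps} and $\sum_\alpha|g_\alpha|^2\le|X|$.\qed

To control all derivatives in $\lambda$ at once, we put, for $\rho\le1/2$,
\[
\tn f=\sum_{l\ge0}\frac{\rho^l}{l!^k}\sup|\partial_\lambda^lf(\lambda,g)|.
\]
The supremum runs over $\lambda\in\Sigma(\Theta,\rho)$ and over the $g$ with all $\|g_\Delta\|\le1$. Leibniz's rule gives $\tn{f_1f_2}\le\tn{f_1}\,\tn{f_2}$. Also $\tn\lambda=2\rho$.

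\begin{lemma}\label{master}
For $\rho$ small enough, depending only on $P$, $m$, $\Theta$, and with the notation of Lemma \ref{local},
\[
\tn{\langle F_1\cdots F_n\rangle_X}\le O(1)^{|X|+n}\prod_\Delta n_\Delta!^k\prod_i\|F_i\|_{\Delta_i}.
\]
The constant does not depend on $\rho$.
\end{lemma}
\prf The derivative $\partial_\lambda^l$ inserts in \eqref{rep} the factor
\[
(-V_X)^l=(-1)^l\sum_{\sum l_\Delta=l}\frac{l!}{\prod_\Delta l_\Delta!}\prod_{\Delta\in X\cap\Lambda}V_\Delta^{l_\Delta}.
\]
In each term, separate the polynomial, $E_X$ and $e^{-\lambda V_X}$ by H\"older's inequality with exponents $2,4,4$. Then apply Lemmas \ref{local}, \ref{vertex} and \ref{nelson}. There are at most $2^{l+|X\cap\Lambda|}$ terms, and
\[
\frac{l!}{\prod l_\Delta!}\prod(n_\Delta+l_\Delta)!^k\le2^{k(n+l)}\,l!\prod l_\Delta!^{k-1}\prod n_\Delta!^k\le2^{k(n+l)}\,l!^k\prod n_\Delta!^k .
\]
So the $l$-th derivative is bounded by $O(1)^ll!^k$ times the right side of the lemma. The sum over $l$ costs a factor $2$ once $O(1)\rho\le1/2$.\qed

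\subsection{Combinatorics and Final Bound}

\begin{lemma}\label{activity}
For $\rho$ small enough,
\[
\sup_\Delta\sum_{X\ni\Delta}\tn{\zeta(X)}\,e^{|X|+a\diam X}\le1 .
\]
\end{lemma}
\prf By \eqref{act1} and Lemma \ref{master}, $\tn{\zeta(\{\Delta\})}\le O(1)\rho$. For $|X|\ge2$, Lemmas \ref{master} and \ref{vertex} and \eqref{vcount} bound the norm of one term of \eqref{act2} by
\[
O(1)^{|X|}(2\rho)^{|X|/(4k)}\prod_{\Delta\in X}\Bigl(|\cN_\Delta|!^k\prod_{\Delta'\in\cN_\Delta}e^{-3ad(\Delta,\Delta')}\Bigr).
\]
There are $2^{|X|-1}$ maps $o$, and at most $|\cN_\Delta|!$ partitions $\pi_\Delta$. The squares of $\cN_\Delta$ are distinct and different from $\Delta$, so in two dimensions $|\cN_\Delta|^{3/2}\le O(1)\sum_{\Delta'\in\cN_\Delta}d(\Delta,\Delta')$. Consequently
\[
|\cN_\Delta|!^{k+1}\prod_{\Delta'\in\cN_\Delta}e^{-ad(\Delta,\Delta')}\le O(1).
\]
This uses one third of the decay. Another third pays for $e^{a\diam X}$, since the length of $\cT$ is at least $\diam X$. We are left with
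\[
\tn{\zeta(X)}\,e^{|X|+a\diam X}\le\bigl(O(1)\rho^{1/(4k)}\bigr)^{|X|}\sum_\cT\prod_{\{\Delta,\Delta'\}\in\cT}e^{-ad(\Delta,\Delta')}.
\]
Sum over the sets $X$ of size $n$ which contain a given square. By Cayley's formula, the sums over trees add up to at most $O(1)^nn^{n-2}/(n-1)!\le O(1)^n$. The remaining geometric series tends to zero with $\rho$.\qed

\noindent{\bf Proof of Theorem \ref{main}}\quad
We use the following form of the convergence criterion for polymer gases (\cite{KP}, \cite[Chapter 5]{FV}). If $\eta\ge0$ and $\sup_\Delta\sum_{X\ni\Delta}\eta(X)e^{|X|}\le1$, then for every $X_1$
\[
\sum_{n\ge1}\frac1{(n-1)!}\sum_{X_2,\dots,X_n}|U(X_1,\dots,X_n)|\prod_{i=2}^n\eta(X_i)\le e^{|X_1|},
\]
and for $|\zeta|\le\eta$ the exponential of \eqref{mayer} equals \eqref{gas}.

Take $\eta(X)=\tn{\zeta(X)}e^{a\diam X}$. When $U\ne0$, the diameter of $\bigcup X_i$ is at most $\sum\diam X_i$. Since the norm is submultiplicative, Lemma \ref{activity} gives, for every $\Delta$,
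\begin{equation}\label{final}
\sum_{Y\ni\Delta}\tn{\Phi(Y)}\,e^{a\diam Y}\le\sum_{X_1\ni\Delta}\eta(X_1)e^{|X_1|}\le1 .
\end{equation}
This proves absolute convergence. Note that $\Phi(Y)$ does not depend on $\Omega$, depends on $\Lambda$ only through $Y\cap\Lambda$, and depends on $g$ only through the $g_\Delta$ with $\Delta\in Y$. It vanishes if $Y\cap\Lambda=\emptyset$.

\smallskip
\emph{Bounds with cutoffs.} We display the dependence on $g$ as $\Phi(Y;g)$. Then
\begin{equation}\label{pw}
p^{\Omega,N}_\Lambda=\frac1{|\Lambda|}\sum_{\Delta\in\Lambda}\ \sum_{\Delta\in Y\subset\Omega}\frac{\Phi(Y;0)}{|Y\cap\Lambda|},\qquad
W^{\Omega,N}_\Lambda=\sum_{Y\subset\Omega}\bigl[\Phi(Y;g)-\Phi(Y;0)\bigr].
\end{equation}
The first bound in \eqref{gevrey} follows for $p^{\Omega,N}_\Lambda$ from \eqref{final}. For the second, let $\kappa=\max_{\Delta\in Y}\|g_\Delta\|\le1$. If $\kappa>0$, apply Schwarz's lemma to $\tau\mapsto\partial_\lambda^n[\Phi(Y;\tau g/\kappa)-\Phi(Y;0)]$ in the unit disc. We get
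\begin{equation}\label{schwarz}
\bigl|\partial^n_\lambda[\Phi(Y;g)-\Phi(Y;0)]\bigr|\le2\rho^{-n}n!^k\,\tn{\Phi(Y)}\sum_{\Delta\in Y}\|g_\Delta\| .
\end{equation}
By \eqref{final}, the sum over $Y$ is at most $2\rho^{-n}n!^k\|J\|_*$.

\smallskip
\emph{Removal of the cutoffs.} Every activity contains a factor $\lambda$, so the functions \eqref{pw} vanish as $\lambda\to0$. By the bound on their first derivative, they are at most $2|\lambda|/\rho$ in modulus. They form a normal family. By \eqref{conv}, any limit point as $\Omega\uparrow\R^2$, $N\uparrow\infty$ coincides with \eqref{pW} on $(0,\rho)$. The limit point is therefore unique, and it inherits \eqref{gevrey}. This proves part 1.

The function $W_\Lambda(\lambda,\sum\tau_iJ_i)$ is a bounded limit of holomorphic functions on the product of the sector and the polydisc $|\tau_i|<1/(r\|J_i\|_*)$. So it is holomorphic there, and part 2 is Cauchy's estimate.

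\smallskip
\emph{Thermodynamic limit.} Let $\Phi_\infty(Y)$ be the value of $\Phi(Y;0)$ when $Y\subset\Lambda$. It is invariant under lattice translations. By \eqref{final}, the series $p^N=\sum_{Y\ni\Delta}\Phi_\infty(Y)/|Y|$ converges. It differs from the inner sum in \eqref{pw} only through sets $Y$ which leave $\Lambda$. Hence
\[
|p^{\Omega,N}_\Lambda-p^N|\le\varepsilon(\Lambda):=\frac2{|\Lambda|}\sum_{\Delta\in\Lambda}e^{-ad(\Delta,\Lambda^c)}.
\]
For $\Lambda\subset\Lambda'\subset\Omega$, only such sets $Y$ contribute to $W_\Lambda^{\Omega,N}-W_{\Lambda'}^{\Omega,N}$, and we bound them by \eqref{schwarz} and \eqref{final}. After removing the cutoffs,
\[
|p_\Lambda-p_{\Lambda'}|\le\varepsilon(\Lambda)+\varepsilon(\Lambda'),\qquad
|W_\Lambda-W_{\Lambda'}|\le4\sum_\Delta\|1_\Delta C^{1/2}J\|_{L^2}\,e^{-ad(\Delta,\Lambda^c)}.
\]
Both bounds tend to zero along the boxes $[-L,L]^2$. Cauchy's estimate gives the same conclusion for $S_\Lambda$. This proves part 3.\qed

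\subsection{The Borel Plane and Optimality of the Angle}

\noindent{\bf Proof of Theorem \ref{borel}}\quad
Take $q\pi/2<\Theta<(k+1)\pi/2$, and $\rho$ as in Theorem \ref{main}. All derivatives of $f$ are bounded in $\Sigma(\Theta,\rho)$, so they have limits at the origin. Put $a_n=f^{(n)}(0)/n!$. Taylor's formula along rays gives, for some constant $K_f$,
\begin{equation}\label{taylor}
\Bigl|f(\lambda)-\sum_{l<n}a_l\lambda^l\Bigr|\le K_f\,\rho^{-n}n!^q|\lambda|^n .
\end{equation}
In finite volume we can differentiate \eqref{model} at $\lambda=0^+$, so the $a_n$ are the usual sums of connected Feynman graphs. By uniform convergence and \eqref{taylor}, the infinite volume coefficients are their limits. The bound $|a_n|\le K_f\rho^{-n}n!^q$ shows that $A>0$.

We now use Borel's classical integral
\begin{equation}\label{hankel}
\tilde B(t)=\frac1{2\pi i}\int_{\mathcal H}e^u\,f(tu^{-q})\,\frac{du}u .
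\end{equation}
The contour $\mathcal H$ comes from infinity along $\arg u=-\pi/2-\epsilon$, follows the circle $|u|=r$ counterclockwise, and leaves along $\arg u=\pi/2+\epsilon$. We require $0<\epsilon<\pi/2$, $r^q>|t|/\rho$ and $|\arg t|+q(\pi/2+\epsilon)<\Theta$. The integral does not depend on $r$ or $\epsilon$. It defines a holomorphic function on the unbounded sector
\begin{equation}\label{tsector}
|\arg t|<\Theta-q\pi/2 .
\end{equation}
This construction uses only that $f$ is bounded and holomorphic in $\Sigma(\Theta,\rho)$. The choice $r=1+(2|t|/\rho)^{1/q}$ gives, on closed subsectors,
\begin{equation}\label{growth}
|\tilde B(t)|\le K\exp\bigl[(2|t|/\rho)^{1/q}\bigr].
\end{equation}

By Hankel's formula, \eqref{hankel} sends $\lambda^l$ to $t^l/(ql)!$. For $|t|<\rho$, choose $r=qn$ and insert \eqref{taylor}. The remainder contributes at most $K(e^q|t|/\rho)^n$. Thus $\tilde B=B$ for small $t$. As $\Theta\uparrow(k+1)\pi/2$, the sectors \eqref{tsector} exhaust $|\arg t|<\pi$. Together with the disc $|t|<A$, they cover $\C\setminus(-\infty,-A]$.

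The Watson--Nevanlinna theorem \cite{Sok} applies to any function $F(\mu)$ which is holomorphic in a sector of half-angle larger than $\pi/2$ around the positive axis, and has an asymptotic series there with remainders bounded by $K^{n+1}n!|\mu|^n$. It states that $F$ equals the Borel sum of this series for small $\mu>0$. By \eqref{taylor}, $F(\mu)=f(\mu^q)$ is such a function, and its Borel transform is $\tau\mapsto B(\tau^q)$. This is \eqref{laplace} for small $\lambda>0$. By \eqref{growth} and analytic continuation, it extends to small $\lambda$ with $|\arg\lambda|\le\chi$. Part 1 is proved.

\smallskip
For part 2 we count graphs, as in Jaffe's proof of divergence \cite{Jaf}. For $P=\phi^{2k}$ and $f=p_\Lambda$ we have $a_0=a_1=0$, and for $n\ge2$
\[
(-1)^na_n=\frac1{n!\,|\Lambda|}\sum_G\int_{\Lambda^n}\prod_{\{i,j\}\text{ line of }G}C(x_i,x_j)\,\prod_id^2x_i .
\]
Here $G$ runs over the connected pairings, without self-contraction, of $n$ labeled vertices with $2k$ labeled legs each. All terms are positive.

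Choose $k$ permutations $\sigma_1,\dots,\sigma_k$ of the vertices, each consisting of a single cycle. Pair leg $2l-1$ of vertex $i$ with leg $2l$ of vertex $\sigma_l(i)$. This produces $(n-1)!^k$ different admissible pairings. Restrict all the $x_i$ to a common unit square, on which $C\ge c_0>0$. Then
\[
(-1)^na_n\ge c_0^{kn}\,\frac{(n-1)!^k}{n!}=c_0^{kn}n^{-k}\,n!^q .
\]
This bound is independent of $\Lambda$, so it also holds for $p$. Since $(qn)!\le q^{qn}n!^q$, the radius $A$ is finite. The coefficients of $B(-t)$ are non-negative, so $-A$ is a singular point of $B$ by Pringsheim's theorem.

Suppose finally that $f$ had a bounded holomorphic extension to some $\Sigma(\Theta,\rho)$ with $\Theta>(k+1)\pi/2$. Then \eqref{hankel} would still equal $B$ for small $t>0$, and would be holomorphic on a sector \eqref{tsector} containing the whole ray $\arg t=\pi$. It would continue $B$ from its disc of convergence to a neighborhood of $-A$, which is impossible.\qed

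We end by showing that for the partition function itself the coupling need not be small.

\begin{prop}
For every finite $\Lambda$, the function $Z_\Lambda(\lambda,0)$ extends holomorphically to the unbounded sector $|\arg\lambda|<(k+1)\pi/2$. It is given by the Borel--Le Roy integral \eqref{laplace} of its perturbative series for every $\lambda\in\C\setminus(-\infty,0]$.
\end{prop}
\prf Take $X=\Omega$, $s\equiv1$, $g=0$, and raise the thresholds to $R_\alpha=1+j_\alpha+d(\Delta_\alpha,\Lambda)$. For $\Delta\in\Lambda$ we have $d(\Delta_\alpha,\Lambda)\le d(\Delta_\alpha,\Delta)$, so \eqref{small} still follows from \eqref{l1}. The sum \eqref{sumeps} is now at most $O(1)|\Lambda|$. Hence the factors $O(1)^{|X|}$ in Lemmas \ref{local} and \ref{nelson} become $O(1)^{|\Lambda|}$.

The restriction $|\lambda|<1$ was used only in Lemma \ref{nelson}. Replacing it by $|\lambda|<L$ merely makes the constants there depend on $L$. The derivative estimate in the proof of Lemma \ref{master} then gives $|\partial_\lambda^nZ^{\Omega,N}_\Lambda|\le K^{n+1}n!^k$ on $\Sigma(\Theta,L)$, with $K$ independent of the cutoffs. By \eqref{conv} and Vitali's theorem, $Z_\Lambda$ extends to this sector with the same bounds.

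The proof of part 1 of Theorem \ref{borel} now applies, and \eqref{growth} holds with $\rho$ replaced by an arbitrarily large $L$. So the integral \eqref{laplace} converges locally uniformly on $\C\setminus(-\infty,0]$. It equals $Z_\Lambda$ for small positive $\lambda$, hence everywhere on that domain.\qed

\end{document}
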